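\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdrop}{\smallsetminus}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\title{The size of completions of polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for fixed $d$ a finite polytopal complex in $\R^d$ can be completed with polynomially many cells, and that the degree of the polynomial must grow at least like $\sqrt{d/2}$. The lower bound holds for every covering of the complement of a set of disjoint simplices by convex sets. It therefore gives superquadratic lower bounds, of unbounded degree, for convex partitions and binary space partitions. We also apply both bounds to equivariant completions of toric varieties.
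\end{abstract}

\maketitle

\section{Introduction}

This article is about the number of cells that must be added to a polyhedral complex in order to fill the ambient space. Let $\Phi$ be a finite polyhedral complex in $\R^d$ with support $|\Phi|$. A \emph{completion} of $\Phi$ is a polyhedral complex with support $\R^d$ that has $\Phi$ as a subcomplex. Our main result says that no polynomial of degree independent of $d$ bounds the size of a smallest completion.

\begin{thm}\label{thm:Lower}
Let $k\geq2$ and $d\geq k(k+1)/2$. There is a constant $c>0$ such that, for every $n\geq2$, there is a complex $\Phi_n$ consisting of at most $n$ pairwise disjoint rational $d$-simplices in $[0,1]^d$ and their faces with the following property. Any family of convex sets that covers $[0,1]^d\sdrop|\Phi_n|$, and whose members do not meet the interior of $|\Phi_n|$, has at least
\begin{equation}\label{eqn:Bound}
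c\,\frac{n^{k/2}}{(\log n)^{k(k-1)/2}}
\end{equation}
members. In particular, in every locally finite completion of $\Phi_n$, or of a subdivision of $\Phi_n$, at least this many $d$-dimensional cells meet $[0,1]^d$.
\end{thm}

In the other direction we show that polynomially many cells suffice when $d$ is fixed. The \emph{size} $\|\Phi\|$ of a finite complex is the number of its cells plus the number of pairs consisting of a cell and one of its facets. If $\Phi$ has $n$ cells then $\|\Phi\|\leq n^2$, and $\|\Phi\|\leq(d+2)n$ if $\Phi$ is simplicial.

\begin{thm}\label{thm:Upper}
Let $\F$ be a subfield of $\R$, let $\Sigma$ be an $\F$-definable fan in $\R^d$, and let $\Phi$ be a finite $\F$-definable polyhedral complex whose recession cones are in $\Sigma$. Then $\Phi$ has an $\F$-definable completion with at most $C_d(\|\Phi\|+\|\Sigma\|)^d$ cells, all of whose recession cones lie in one fan containing $\Sigma$. Here $C_d$ depends only on $d$.
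\end{thm}

The existence of completions has a long history. For simplicial complexes it is Whitehead's Completion Lemma \cite{Whitehead}. For rational fans it follows from Sumihiro's theorem \cite{Sumihiro}, and Ewald--Ishida \cite{EwaldIshida} and Rohrer \cite{Rohrer} gave proofs that apply to real fans. Friedenberg \cite{Friedenberg} treated $\Gamma$-admissible fans. Coles and Friedenberg \cite{CF} turn finite completions, of the kind produced by Theorem \ref{thm:Upper}, into locally finite completions with prescribed recession cones. We are not aware of an earlier polynomial bound for completions of fans. Our proof of Theorem \ref{thm:Upper} does not use these existence theorems, and so also gives a short proof that fans have completions. For toric varieties the two bounds read as follows.

\begin{thm}\label{thm:Toric}
A normal toric variety of dimension $d+1$ with $n$ orbits has a normal equivariant completion with $O_d(n^{2d})$ orbits, and with $O_d(n^d)$ orbits if it is simplicial. For $k$ and $d$ as in Theorem \ref{thm:Lower}, there are simplicial toric varieties of dimension $d+1$ with $O_d(n)$ orbits for which the number of fixed points of every normal equivariant completion is at least \eqref{eqn:Bound}.
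\end{thm}

Theorem \ref{thm:Lower} does not ask the convex sets to meet face to face, so it also bears on an old problem in computational geometry. In 1984 Chazelle \cite{Chazelle} found polyhedra in $\R^3$ with $O(n)$ faces that cannot be cut into fewer than $\Omega(n^2)$ convex pieces. Paterson and Yao \cite{PY} proved that $n$ simplices of dimension $d-1$ in $\R^d$ with disjoint relative interiors have a binary space partition of size $O(n^{d-1})$ for $d\geq3$. Chazelle's construction shows that this is sharp for $d=3$. To our knowledge, no lower bound growing faster than $n^2$ was known in any dimension; see the survey \cite{Toth}, and see \cite{DMS,HST} for axis-parallel objects.

\begin{thm}\label{thm:BSP}
For $k$ and $d$ as in Theorem \ref{thm:Lower}, there are $n$ pairwise disjoint simplices in $\R^d$ such that every binary space partition for them, or for their facets, has size at least $n^{k/2-o(1)}$. The exponent exceeds $2$ for suitable $k$ once $d\geq15$, and it is unbounded as $d$ grows.
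\end{thm}

\noindent See \S\ref{subsec:Proofs} for the definition of a binary space partition. A discrete phenomenon of the same kind is known in communication complexity. There, the complement of a disjoint union of combinatorial rectangles can need superpolynomially many rectangles to cover it \cite{Goos,BBGJK}. Those results concern covers by product sets, and we do not use them. Our construction combines Chazelle's doubly ruled surface with the stretched grids of Bukh, Matou\v{s}ek, and Nivasch \cite{BMN}.

\begin{remark}
Let $e(d)$ be the infimum of all $e$ such that every simplicial complex in $\R^d$ with $n$ cells has a completion with $O_d(n^e)$ cells. Taking $k$ as large as possible in Theorem \ref{thm:Lower}, we get for $d\geq 3$
$$\sqrt{d/2}-\tfrac34<e(d)\leq d.$$
We have not closed this gap. Also, Theorem \ref{thm:Upper} covers rational complexes, but not $\Gamma$-rational complexes for an arbitrary subgroup $\Gamma\subset\R$.
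\end{remark}

The paper is organized as follows. In \S\ref{sec:Prelim} we fix conventions and prove two elementary lemmas. In \S\ref{sec:Small} we build a dissection of space that is compatible with a given fan, and then make it face to face without subdividing the fan. The outcome is Proposition \ref{prop:FanCompletion}. In \S\ref{sec:Large} we construct disjoint affine subspaces and a finite set of test points, and show in Proposition \ref{prop:FewPoints} that a convex set avoiding the subspaces contains few of the points. These two sections are independent until \S\ref{subsec:Proofs}, where we prove the theorems above.

\section{Preliminaries}\label{sec:Prelim}

We follow the conventions of \cite[\S2]{CF}, except that all of our fans are finite. We write $[n]$ for $\{1,\ldots,n\}$.

\subsection{Polyhedral complexes}
A \emph{polyhedral complex} is a collection of polyhedra that is closed under taking nonempty faces and whose members have pairwise disjoint relative interiors. Equivalently, it is closed under taking faces and any two members that meet do so in a common face. A \emph{fan} is a finite nonempty complex of pointed cones. We write $\tau\leq\sigma$ if $\tau$ is a face of $\sigma$. A polyhedron is \emph{$\F$-definable} if it is cut out by inequalities with coefficients in $\F$.

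We use two standard facts. First, for cones $\sigma$ and $\sigma'$ of a fan there is a linear form $h$ that \emph{separates} them, meaning that $h\geq0$ on $\sigma$, $h\leq0$ on $\sigma'$, and $\sigma\cap\ker h=\sigma'\cap\ker h=\sigma\cap\sigma'$ \cite[Lemma 1.2.13]{CLS}. Second, for a polyhedron $P\subset\R^d$ let $c(P)\subset\R^{d+1}$ be the closure of the cone over $P\times\{1\}$. If the recession cones of a finite complex $\Phi$ lie in a fan $\Sigma$, then
\begin{equation}\label{eqn:ConeOver}
\{c(P)\mid P\in\Phi\}\cup\{\sigma\times\{0\}\mid\sigma\in\Sigma\}
\end{equation}
is a fan; see \cite[Theorem 3.4]{BurgosSombra} and \cite[Lemma 4.6]{CF}.

\subsection{Hyperplane arrangements}
Let $\calH$ be a finite set of nonzero linear forms on a real vector space $V$ of dimension $D$. A \emph{face} of $\calH$ is a maximal set of points at which the forms have given signs in $\{+,0,-\}$. Faces are ordered by inclusion of their closures. A \emph{chamber} is the closure of a $D$-dimensional face.

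\begin{lemma}\label{lemma:Chains}
If $\calH$ spans $V^*$ then there are at most $2^{2D+1}|\calH|^{D-1}$ chains of faces of $\calH$.
\end{lemma}
\begin{proof}
Every chain is one of the $2^{D+1}$ subchains of a maximal chain $G_0<\cdots<G_D$, where $\dim G_j=j$. Put $L_j=\vspan G_j$. Each $L_j$ with $1\leq j<D$ is cut out of $L_{j+1}$ by a form in $\calH$, so at most $|\calH|^{D-1}$ flags $(L_j)$ occur. Given the flag and $G_{j-1}$, the face $G_j$ is determined by the side of $L_{j-1}$ in $L_j$ on which it lies. So each flag comes from at most $2^D$ maximal chains.
\end{proof}

\subsection{Stretched grids}
Fix integers $k,N\geq2$. A \emph{box} is a product of intervals of integers, called its \emph{sides}. We write $|B|$ for the number of points of a box $B$. Define $\xi\colon[N]^k\to\R^k$ by
$$\xi(u)=(\xi_1(u_1),\ldots,\xi_k(u_k)),\qquad \xi_j(s)=(k+1)^{sN^j}.$$
This is a version of the stretched grid of \cite{BMN}. We need only one of its properties, which is that a half-space meets it in essentially a bounded number of boxes.

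\begin{lemma}\label{lemma:Stretched}
Let $\ell=c_0+c_1x_1+\cdots+c_kx_k$ be a nonzero affine function. There are sets $\Theta_1(\ell),\ldots,\Theta_k(\ell)\subset[N]$, each with at most $k$ elements and with $\Theta_j(\ell)=\emptyset$ if $c_j=0$, such that the following holds. If the $j$th side of a box $B\subset[N]^k$ is disjoint from $\Theta_j(\ell)$ for every $j$, then $\ell\circ\xi$ is positive on all of $B$ or negative on all of $B$.
\end{lemma}
\begin{proof}
Consider only indices $j$ with $c_j\neq0$. Let $w_j$ be the logarithm to base $k+1$ of the absolute value of the $j$th term of $\ell\circ\xi$. Then $w_0$ is constant, and for $j\geq1$ the values $w_j(1),\ldots,w_j(N)$ form an arithmetic progression with difference $N^j$. So for $l<j$ we have $\max w_l-\min w_l\leq N^j-2$.

For each $l<j$, put into $\Theta_j(\ell)$ the least $\theta\in[N]$ with $w_j(\theta)>\min w_l-1$, if there is one. If $s<\theta$, or if there is no such $\theta$, then $w_j(s)\leq\min w_l-1$. If $s>\theta$ then $w_j(s)\geq\max w_l+1$. Hence on $B$ any two nonzero terms differ in absolute value by a factor of at least $k+1$, and their order is the same at all points of $B$. The largest term therefore determines the sign of $\ell\circ\xi$ on $B$.
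\end{proof}

\section{Small completions}\label{sec:Small}

Fix an $\F$-definable fan $\Sigma$ in $V=\R^D$. A hyperplane arrangement containing enough hyperplanes subdivides $\Sigma$ and has polynomial size, but it is not a completion because it cuts the cones of $\Sigma$. As in the classical constructions, we first surround each cone with a protective neighborhood. We arrange that all of these neighborhoods, and everything inside them, come from one small arrangement.

\begin{example}
Let $\Sigma$ be the fan over a segment in a plane, and picture everything in that plane. Enclose the segment in a thin rhombus of which it is the long diagonal. Enclose each endpoint in a much smaller quadrilateral. Take an arrangement of lines containing the segment and the sides of these three polygons. We cut the rhombus only by the line through the segment. We cut the part of each small quadrilateral outside the rhombus only by the lines through the corresponding endpoint. We cut the rest of the plane by all of the lines. The pieces do not meet face to face, but each of them meets the segment in a common face or not at all.
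\end{example}

\subsection{Neighborhoods of cones}
Let $\sigma\in\Sigma$ be nonzero. Choose $\F$-definable linear forms $g_1,\ldots,g_q$ that are a basis of $\sigma^\perp$. Choose $\F$-definable linear forms $f_1,\ldots,f_p$, one for each facet of $\sigma$, such that $\sigma=\{x\in\vspan\sigma\mid f_a(x)\geq0\text{ for all }a\}$. For $\eps>0$ let
$$U_\sigma(\eps):=\{x\in V\mid f_a(x)\geq0\text{ and }\eps f_a(x)\pm g_b(x)\geq0\text{ for all }a,b\}.$$
We call the forms $f_a$ and $\eps f_a\pm g_b$ the \emph{defining forms} of $U_\sigma(\eps)$. The interior of $U_\sigma(\eps)$ contains $\relint\sigma$, and $U_\sigma(\eps)\cap\vspan\sigma=\sigma$.

\begin{lemma}\label{lemma:Thin}
Let $h$ be a linear form that is nonnegative and not identically zero on $\sigma$. For all sufficiently small $\eps$, we have $h>0$ on $U_\sigma(\eps)\sdrop\sigma$.
\end{lemma}
\begin{proof}
By Farkas' lemma $h=\sum c_af_a+\sum e_bg_b$, where the $c_a$ are nonnegative and not all zero. Let $x\in U_\sigma(\eps)\sdrop\sigma$ and put $\mu=\min_af_a(x)$. We have $|g_b(x)|\leq\eps\mu$ for all $b$, and some $g_b(x)$ is nonzero, so $\mu>0$. Thus $h(x)\geq(\sum c_a-\eps\sum|e_b|)\mu$, which is positive when $\eps$ is small.
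\end{proof}

\begin{construction}\label{constr:Pieces}
For each pair of incomparable cones $\sigma,\sigma'\in\Sigma$ fix a separating form $h_{\sigma\sigma'}=-h_{\sigma'\sigma}$. Go through the nonzero cones $\sigma$ in order of decreasing dimension and set $U_\sigma:=U_\sigma(\eps_\sigma)$. Here $\eps_\sigma\in\Q_{>0}$ is chosen so small that the conclusion of Lemma \ref{lemma:Thin} holds for
\begin{itemize}
\item the forms $h_{\sigma\sigma'}$ with $\sigma'$ incomparable to $\sigma$, and
\item the defining forms of the cones $U_{\sigma'}$ with $\sigma'>\sigma$ that are not identically zero on $\sigma$.
\end{itemize}
Set $U_{\{0\}}:=V$. Let $\calH$ consist of the coordinate forms on $V$, together with the defining forms of $U_\sigma$ and the forms $g_b$ for all nonzero $\sigma\in\Sigma$. Let $\calH_\sigma$ be the set of forms in $\calH$ that vanish on $\sigma$. A \emph{piece of type $\sigma$} is a cone $U_\sigma\cap C$, with $C$ a chamber of $\calH_\sigma$, that is not contained in $U_{\sigma'}$ for any $\sigma'>\sigma$.
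\end{construction}

A cone with $p$ facets contributes at most $p+2pq+q\leq3Dp$ forms, so
\begin{equation}\label{eqn:NumberOfForms}
|\calH|\leq3D\|\Sigma\|.
\end{equation}

\begin{lemma}\label{lemma:Pieces}
The pieces are pointed $D$-dimensional cones cut out by forms in $\calH$. They cover $V$ and have pairwise disjoint interiors. If a piece meets $\relint\tau$ for some $\tau\in\Sigma$, then $\tau$ is a face of that piece.
\end{lemma}
\begin{proof}
Let $P=U_\sigma\cap C$ be a piece of type $\sigma$. The common kernel of $\calH_\sigma$ is $\vspan\sigma$, so $\vspan\sigma$ is a face of $C$. Hence $\sigma=P\cap\vspan\sigma$ is a face of $P$, and in particular $P$ is pointed. Near a point of $\relint\sigma$ the cones $P$ and $C$ agree, so $P$ is $D$-dimensional. We make two observations.

(a) If $\sigma'$ is incomparable to $\sigma$, then $U_\sigma\cap U_{\sigma'}=\sigma\cap\sigma'$. Indeed, $h_{\sigma\sigma'}$ vanishes on $U_\sigma\cap U_{\sigma'}$, and it has no zeros on $U_\sigma\sdrop\sigma$ or on $U_{\sigma'}\sdrop\sigma'$.

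(b) If $\sigma'>\sigma$, then the interior of $P$ does not meet $U_{\sigma'}$. Indeed, $P\not\subset U_{\sigma'}$, so some defining form of $U_{\sigma'}$ is negative somewhere on $P$. By the choice of $\eps_\sigma$ this form is in $\calH_\sigma$, so it is negative on the interior of $C$.

By (a) and (b), pieces of different types have disjoint interiors. So do distinct pieces of the same type. Given $x\in V$, let $\sigma$ be maximal among the cones with $x\in U_\sigma$, and let $C$ be a chamber of $\calH_\sigma$ containing $x$. Then $U_\sigma\cap C$ is a piece containing $x$.

Finally, suppose that a piece $P$ of type $\sigma$ meets $\relint\tau$. By (a), the cones $\sigma$ and $\tau$ are comparable. Since $\relint\tau$ lies in the interior of $U_\tau$, (b) rules out $\tau>\sigma$. Thus $\tau\leq\sigma\leq P$.
\end{proof}

\subsection{From the dissection to a fan}

\begin{prop}\label{prop:FanCompletion}
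Every $\F$-definable fan $\Sigma$ in $\R^D$ is a subfan of a complete $\F$-definable fan with at most $2^{2D+1}(3D\|\Sigma\|)^{D-1}$ cones.
\end{prop}
\begin{proof}
For a piece $P$ and a point $x\in P$, let $P_x$ be the face of $P$ whose relative interior contains $x$. Define the \emph{stratum} of $x\in V$ to be
$$S(x):=\bigcap_{P\ni x}\relint P_x.$$
This is the relative interior of the pointed $\F$-definable cone $\bigcap_{P\ni x}P_x$.

We first check that the strata partition $V$. Let $y\in S(x)$. Each piece containing $x$ has the same tangent cone at $x$ and at $y$, so these pieces cover a neighborhood of $y$. The pieces are $D$-dimensional with disjoint interiors, so no other piece contains $y$. Thus $S(y)=S(x)$.

If $y$ is in the closure of $S(x)$, then every piece $P$ containing $x$ contains $y$ and has $P_y\leq P_x$. So $S(y)$ is contained in the closure of $S(x)$. It follows that the relative boundary $\partial S$ of a stratum $S$ is a union of strata of smaller dimension. We order the strata by inclusion of their closures. By the last statement of Lemma \ref{lemma:Pieces}, $\relint\tau$ is a stratum for every $\tau\in\Sigma$.

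Starting from $\Sigma$, we now add the remaining strata in order of increasing dimension. At each stage we have a fan in which the relative interior of every cone lies in one stratum. Let $S$ be the next stratum. The cones constructed so far that lie in $\partial S$ form a fan with support $\partial S$. Choose $w_S\in S\cap\F^D$ and add the cones $\tau+\R_{\geq0}w_S$ for all $\tau$ in this fan. Every point of $S$ is uniquely of the form $y+\lambda w_S$ with $y\in\partial S$ and $\lambda>0$ (compare \cite[Lemma 3.2]{CF}). So the relative interiors of the new cones partition $S$. Each such $\tau$ lies in a proper face of the closure of $S$, so $w_S\notin\vspan\tau$. Hence the faces of $\tau+\R_{\geq0}w_S$ are the cones $\tau'$ and $\tau'+\R_{\geq0}w_S$ with $\tau'\leq\tau$, and we again have a fan. The final fan is complete and contains $\Sigma$.

Each of its cones has the form $\tau+\R_{\geq0}w_{S_1}+\cdots+\R_{\geq0}w_{S_j}$, where $\tau\in\Sigma$ and $\relint\tau<S_1<\cdots<S_j$ is a chain of strata. Every stratum is a union of faces of $\calH$. So a chain of strata lifts, from the bottom up, to a chain of faces of $\calH$ with one face in each stratum. The lifted chain determines the original one. The bound now follows from Lemma \ref{lemma:Chains} and \eqref{eqn:NumberOfForms}.
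\end{proof}

\section{Complexes with no small completion}\label{sec:Large}

Fix integers $k,r\geq2$ and put $m:=r^k$ and $N:=rm$. We divide $[N]$ into the $r$ \emph{blocks}
$$J_t:=\{(t-1)m+1,\ldots,tm\},\qquad t\in[r].$$
Let $W=\R^{k(k+1)/2}$, with coordinates $x_1,\ldots,x_k$ and $z_{ij}=z_{ji}$ for distinct $i,j\in[k]$. Define $\varphi\colon\R^k\to W$ by keeping the coordinates $x_i$ and setting $z_{ij}=x_ix_j$. Our \emph{test points} are the $N^k$ points $\varphi(\xi(u))$ with $u\in[N]^k$. For $X\subset[N]^k$ we write
$$K(X):=\conv\varphi(\xi(X)).$$

\begin{example}
For $k=2$ the image of $\varphi$ is the saddle $z_{12}=x_1x_2$. It contains the lines on which $x_1$ is constant and the lines on which $x_2$ is constant. Raising the first family slightly and lowering the second makes all of these lines disjoint, which is the idea behind Chazelle's polyhedron \cite{Chazelle}. For general $k$ we use $k$ families of affine subspaces. The coordinate $z_{ij}$ keeps the $i$th family apart from the $j$th.
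\end{example}

\subsection{Disjoint affine subspaces}

\begin{construction}\label{constr:Flats}
For $i\in[k]$ and $t\in[r-1]$ let $a_{i,t}:=2\xi_i(tm)$, so that $\xi_i(tm)<a_{i,t}<\xi_i(tm+1)$. For $\eps\geq0$ let $A_{i,t}(\eps)\subset W$ be the affine subspace given by
$$x_i=a_{i,t},\qquad z_{ij}-a_{i,t}x_j=\eps\sgn(j-i)\quad\text{for all }j\neq i.$$
It is a translate of $A_{i,t}(0)$ by a vector that tends to $0$ with $\eps$. There are finitely many sets $X\subset[N]^k$. So we can fix a rational $\eps>0$ such that, for all $X$, $i$, and $t$, if the interior of $K(X)$ in $W$ meets $A_{i,t}(0)$ then it meets $A_{i,t}(\eps)$. Set $A_{i,t}:=A_{i,t}(\eps)$.
\end{construction}

\begin{lemma}\label{lemma:Disjoint}
The subspaces $A_{i,t}$ are pairwise disjoint and contain no test point.
\end{lemma}
\begin{proof}
The coordinate $x_i$ distinguishes $A_{i,t}$ from the test points and from $A_{i,s}$ with $s\neq t$. If $i<j$, then a point of $A_{i,t}\cap A_{j,s}$ would satisfy both $z_{ij}=a_{i,t}a_{j,s}+\eps$ and $z_{ij}=a_{i,t}a_{j,s}-\eps$.
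\end{proof}

Avoiding these subspaces forces the block of each coordinate to be recoverable from the other coordinates, in the following sense.

\begin{defi}\label{defi:Separable}
A set $X\subset[N]^k$ is \emph{separable} if for every $i\in[k]$ and $t\in[r-1]$ there is a nonzero affine function $\ell_{i,t}$ on $\R^k$, not involving $x_i$, such that for all $u\in X$
$$\ell_{i,t}(\xi(u))\leq0\ \text{ if }u_i\leq tm,\qquad\ell_{i,t}(\xi(u))\geq0\ \text{ if }u_i>tm.$$
\end{defi}

\begin{lemma}\label{lemma:Separable}
If $K(X)$ meets none of the $A_{i,t}$, then $X$ is separable or $|X|\leq2N^{k-1}$.
\end{lemma}
\begin{proof}
Suppose that $K(X)$ lies in a hyperplane of $W$. Then a nonzero polynomial of degree at most $2$ vanishes on $\xi(X)$. Such a polynomial has at most $2N^{k-1}$ zeros on a product of $k$ sets of size $N$.

Otherwise $K(X)$ has nonempty interior. By the choice of $\eps$ this interior is disjoint from $A_{i,t}(0)$. So there is a nonzero affine function $h$ on $W$ that vanishes on $A_{i,t}(0)$ and is nonnegative on $K(X)$. It is a linear combination of the equations of $A_{i,t}(0)$, say
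$$h=c_0(x_i-a_{i,t})+\sum_{j\neq i}c_j(z_{ij}-a_{i,t}x_j).$$
Therefore
$$h\circ\varphi=(x_i-a_{i,t})\Big(c_0+\sum_{j\neq i}c_jx_j\Big),$$
and we take $\ell_{i,t}$ to be the second factor.
\end{proof}

\subsection{Counting the points of a separable set}
On an ordinary grid, the points on a single hyperplane can form a separable set. On the stretched grid we will see that learning the block of one coordinate also shrinks the range of the other coordinates by about the same factor. As a result only about half of the $k$ blocks can be chosen freely.

Fix a separable set $X$ and functions $\ell_{i,t}$ as in Definition \ref{defi:Separable}. Let $X'$ be the set of $u\in X$ such that $u_j\notin\Theta_j(\ell_{i,t})$ for all $i$, $t$, and $j$, in the notation of Lemma \ref{lemma:Stretched}. Then
\begin{equation}\label{eqn:Exceptional}
|X\sdrop X'|\leq k^3rN^{k-1}=k^3r^{-k}N^k.
\end{equation}
By Lemma \ref{lemma:Stretched}, the inequalities in Definition \ref{defi:Separable} are strict for $u\in X'$. Put
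$$L:=\lceil\log_2r\rceil,\qquad\Lambda:=\sqrt{3(kL+1)^{k-1}}.$$

\begin{lemma}\label{lemma:Split}
Let $B\subset[N]^k$ be a box and let $i\in[k]$. Then $X'\cap B$ is covered by boxes $B_1,\ldots,B_p\subset B$ whose $i$th sides have at most $m$ elements and which satisfy
$$\sum_{s=1}^p|B_s|^{1/2}\leq\Lambda|B|^{1/2}.$$
\end{lemma}
\begin{proof}
Write $B=I\times B^-$, where $I$ is the $i$th side and $B^-$ is the product of the other sides. If $|I|\leq m$ we take $B$ itself, so assume $|I|>m$. Let $J_{t_0},\ldots,J_{t_1}$ be the blocks that meet $I$. Their number $R$ satisfies $R\leq|I|/m+2\leq3|I|/m$.

The functions $\ell_{i,t}\circ\xi$ do not involve the $i$th coordinate, so we may regard them as functions on $B^-$. For $v\in B^-$ perform a binary search, starting with the range $[t_0,t_1]$. If the current range is $[\alpha,\beta]$ with $\alpha<\beta$, set $\gamma=\lfloor(\alpha+\beta)/2\rfloor$. Pass to $[\gamma+1,\beta]$ if $\ell_{i,\gamma}\circ\xi$ is positive at $v$, and to $[\alpha,\gamma]$ otherwise. Let $E_t$ be the set of $v\in B^-$ for which the search ends at $t$. The sets $E_t$ partition $B^-$. If $(u_i,v)\in X'\cap B$ and $u_i\in J_t$, then every step of the search keeps $t$ in the range, so $v\in E_t$.

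Fix $t$. Membership in $E_t$ depends only on the signs of the at most $L$ functions $\ell_{i,\gamma}\circ\xi$ on the search path to $t$. For each $j\neq i$, delete the sets $\Theta_j(\ell_{i,\gamma})$ of these functions from the $j$th side of $B^-$. This leaves at most $kL+1$ intervals in each side. Their products are at most $(kL+1)^{k-1}$ disjoint boxes. By Lemma \ref{lemma:Stretched} each of them is contained in $E_t$ or disjoint from it. Keep those contained in $E_t$. By the definition of $X'$, the kept boxes contain $v$ for every $(u_i,v)\in X'\cap B$ with $u_i\in J_t$.

Let $B_1,\ldots,B_p$ be the boxes $(I\cap J_t)\times Q$, where $t_0\leq t\leq t_1$ and $Q$ is a box kept for $t$. They cover $X'\cap B$, and $p\leq R(kL+1)^{k-1}$. The boxes $Q$, taken over all $t$, are pairwise disjoint subsets of $B^-$. Hence $\sum_s|B_s|\leq m|B^-|=m|B|/|I|$. By the Cauchy--Schwarz inequality,
$$\Big(\sum_s|B_s|^{1/2}\Big)^2\leq R(kL+1)^{k-1}\,\frac{m|B|}{|I|}\leq\Lambda^2|B|.\qedhere$$
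\end{proof}

\begin{prop}\label{prop:FewPoints}
A convex subset of $W$ that meets none of the $A_{i,t}$ contains at most
$$\big(\Lambda^kr^{-k/2}+k^3r^{-k}\big)N^k$$
test points.
\end{prop}
\begin{proof}
Let $X\subset[N]^k$ index the test points in the convex set. Then $K(X)$ meets none of the $A_{i,t}$. Since $2N^{k-1}\leq k^3r^{-k}N^k$, Lemma \ref{lemma:Separable} lets us assume that $X$ is separable.

Start with the single box $[N]^k$. For $i=1,\ldots,k$ in turn, apply Lemma \ref{lemma:Split} to every current box. We obtain a cover of $X'$ by boxes $B$, all of whose sides have at most $m$ elements, with $\sum|B|^{1/2}\leq\Lambda^kN^{k/2}$. Each of these boxes has $|B|\leq m^k$, so
$$|X'|\leq\sum|B|\leq m^{k/2}\sum|B|^{1/2}\leq\Lambda^km^{k/2}N^{k/2}=\Lambda^kr^{-k/2}N^k.$$
Adding \eqref{eqn:Exceptional} finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}\label{subsec:Proofs}

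\begin{proof}[Proof of Theorem \ref{thm:Lower}]
After decreasing $c$ we may assume $n\geq2k$. Apply Construction \ref{constr:Flats} with $r=\lfloor n/k\rfloor$, and regard $W$ as a coordinate subspace of $\R^d$. For each of the $k(r-1)\leq n$ pairs $(i,t)$, choose a rational simplex $S_{i,t}\subset A_{i,t}$ containing the bounded set $A_{i,t}\cap K([N]^k)$. By Lemma \ref{lemma:Disjoint} these compact sets are pairwise disjoint and contain no test point.

Enlarge $S_{i,t}$ to a rational $d$-simplex by adding vertices close to one of its vertices, and then dilate slightly about the barycenter. This gives a $d$-simplex $T_{i,t}$ with $S_{i,t}$ in its interior, and we can make it as close to $S_{i,t}$ as we like. So we may assume that the $T_{i,t}$ are pairwise disjoint and contain no test point. Let $\Phi_n$ consist of the $T_{i,t}$ and their faces.

Let $Z$ be a convex set that does not meet the interior of $|\Phi_n|$. Then the convex set $Z\cap K([N]^k)$ meets none of the $A_{i,t}$. We have $\Lambda^k=O_k((\log r)^{k(k-1)/2})$. So by Proposition \ref{prop:FewPoints}, $Z$ contains at most a fraction
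$$O_k\big(r^{-k/2}(\log r)^{k(k-1)/2}\big)$$
of the test points. It therefore takes at least \eqref{eqn:Bound} such sets to cover the test points, for a suitable $c>0$. A rational affine transformation moves the simplices and the test points into $[0,1]^d$, which proves the first statement.

In a locally finite completion of a subdivision of $\Phi_n$, the $d$-dimensional cells cover $\R^d$. Those that are not contained in $|\Phi_n|$ do not meet the interior of $|\Phi_n|$. The second statement follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Upper}]
Let $\Delta$ be the fan \eqref{eqn:ConeOver} in $\R^{d+1}$. The facets of $c(P)$ are the cones $c(F)$ with $F$ a facet of $P$, together with at most one cone in $\R^d\times\{0\}$. So $\|\Delta\|\leq2\|\Phi\|+\|\Sigma\|$. Let $\Delta'$ be a completion of $\Delta$ given by Proposition \ref{prop:FanCompletion}. The nonempty intersections of its cones with $\R^d\times\{1\}$ form an $\F$-definable completion of $\Phi$ with the required number of cells. The recession cones of these cells are intersections of cones of $\Delta'$ with $\R^d\times\{0\}$. All such intersections together form a fan that contains $\Sigma$.
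\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Toric}]
Normal equivariant completions of a toric variety correspond to complete rational fans containing its fan. Orbits correspond to cones, and fixed points correspond to cones of full dimension \cite[Chapter 3]{CLS}. The upper bounds are Proposition \ref{prop:FanCompletion} with $\F=\Q$ and $D=d+1$. For the lower bound take the fan \eqref{eqn:ConeOver} with $\Phi=\Phi_n$ and $\Sigma$ the zero fan. It is simplicial and has $O_d(n)$ cones. In any complete fan containing it, intersect the new full-dimensional cones with $\R^d\times\{1\}$. This gives a family of convex sets to which Theorem \ref{thm:Lower} applies.
\end{proof}

A \emph{binary space partition} is obtained by cutting $\R^d$ with a hyperplane and then recursively cutting each of the two resulting regions in the same way. Its \emph{size} is the number of final regions. It is a partition \emph{for} a set of disjoint $d$-simplices if each final region meets the interior of at most one of them. It is a partition \emph{for} a set of $(d-1)$-simplices if the interior of each final region meets none of them. A partition for the facets of some disjoint $d$-simplices is thus also a partition for the simplices themselves.

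\begin{proof}[Proof of Theorem \ref{thm:BSP}]
Consider a binary space partition for the simplices of $\Phi_n$, and let $Q$ be a closed final region. If $Q$ meets the interior of one of the simplices, replace $Q$ by its intersections with the $d+1$ closed half-spaces lying beyond the facets of that simplex. The resulting convex sets cover the complement of $|\Phi_n|$ and do not meet the interior of $|\Phi_n|$. By Theorem \ref{thm:Lower} the size of the partition is at least \eqref{eqn:Bound} divided by $d+1$. Adding further disjoint simplices, to make their number exactly $n$, does not affect this bound. For $d\geq15$ we may take $k=5$, which gives the exponent $5/2$.
\end{proof}

\end{document}
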